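\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}

\title[$\nu^+$-classes of genus one knots]{A grid diagram proof of the $\nu^+$-classification of genus one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmmain}{Theorem~\ref{main}}
\newtheorem*{thmgeom}{Theorem~\ref{geom}}
\newtheorem*{thmsum}{Theorem~\ref{sum}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\Os}{\mathbb{O}}
\newcommand{\Xs}{\mathbb{X}}
\newcommand{\GH}{\mathit{GH}}

\begin{document}

\begin{abstract}
Sato proved that the $\tau$-invariant determines the $\nu^+$-equivalence class of a genus one knot. We give a short proof of this theorem which uses no four-dimensional argument. Cutting the two bands of a Seifert surface gives three filtrations on a single grid complex, and the Alexander grading of one component of the intermediate link yields the only relation that is needed.
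\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In what follows, knots and links are oriented and lie in $S^3$, and $\F=\Z/2\Z$.

\subsection{Background and the main theorem}

The knot Floer complex $CFK^{\infty}(K)$ \cite{OS04,Ra03} is the source of many concordance invariants, among them $\tau$ \cite{OS03} and $\nu^+$ \cite{HW16}. Write $K^*$ for the mirror of a knot $K$, $-K$ for its reverse and $g(K)$ for its genus. Following Hom \cite{Ho17} and Kim--Park \cite{KP18}, one calls $K$ and $J$ \emph{$\nu^+$-equivalent} when
$$
\nu^+(K\#(-J^*))=\nu^+(J\#(-K^*))=0.
$$
By \cite{Ho17}, this means that their complexes agree up to filtered homotopy equivalence and acyclic summands. Our purpose is to give a simple proof of the following classification, in which $T_{2,3}$ is the right-handed trefoil.

\begin{thm}[{Sato \cite[Theorem~1.2]{Sa19}}]
\label{main}
Every knot $K$ of genus one is $\nu^+$-equivalent to $T_{2,3}$, to the unknot or to $(T_{2,3})^*$, according as $\tau(K)$ equals $1$, $0$ or $-1$.
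\end{thm}

Sato showed that the formal properties of $CFK^\infty$ do not imply this theorem \cite[Theorem~1.8]{Sa19}, so some geometric input is necessary. In his proof, $K$ is deformed into a two-bridge knot by full twists. The full-twist inequality for $\nu^+$ \cite{Sa18} and Petkova's description of the complexes of thin knots \cite{Pe13} then compare $K$ with the trefoil. A second route is provided by Juh\'asz and Zemke \cite{JZ20}. They map a staircase complex to the complex of $K$ by relating the maps of the link Floer TQFT \cite{Ze19} for different decorations of a slice surface. Both approaches give bounds in terms of the 4-genus, which we do not reprove.

The proof below needs neither correction terms nor the TQFT, and the complex of the trefoil is never computed. It relies on the basic properties of knot complexes and of their grid description, all of which are listed in Section~2.

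\subsection{The idea of proof: Cutting two bands}

Let $C^K=CFK^-(K)$, with its Alexander filtration $\{\mF_s\}$. A \emph{homological generator} is a cycle of degree $0$ which is non-zero in homology. The geometric input is the following relation.

\begin{thm}
\label{geom}
If $g(K)=1$, then $C^K$ contains a homological generator $a\in\mF_1$ and a chain $c\in \mF_0$ of degree $-1$ such that $Ua+\partial c\in\mF_{-1}$.
\end{thm}

To see where it comes from, cut the two bands of a Seifert surface in turn. This changes $K$ into a two-component link $L$, and then into the unknot. We draw all three on one grid by moving only $X$-markings. The identity of the grid complex then induces a map from the grid homology of the unknot to that of $K$, which factors through that of $L$. The two components of $L$ have variables $U_1$ and $U_2$. These act in the same way for the two knots, but have different degrees for $L$. This forces $U$ to annihilate the image of the map.

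With Theorem~\ref{geom} in hand, we can write down a cycle which proves the next statement. Theorem~\ref{main} follows at once.

\begin{thm}
\label{sum}
If $K$ and $J$ have genus at most one and $\tau(K)+\tau(J)\leq 0$, then $\nu^+(K\#J)=0$.
\end{thm}

The realization of saddle moves by exchanging markings, and its effect on the Alexander filtration, are due to Sarkar \cite{Sar11}; see also \cite[Section~8.3]{OSS15}. The way we use $\tau$ and the genus in Section~4 is adapted from \cite[Sections~2.10 and~4.3]{Sa19}. Theorem~\ref{geom} can also be read off from the staircase map of \cite{JZ20}. Our contribution is its proof by the grading argument of Proposition~\ref{kill}, which was suggested by the relations between basepoint actions and homology actions in the link Floer TQFT.

\subsection*{Organization}
Section~2 collects the facts that we quote. Theorem~\ref{geom} is proved in Section~3, and Theorems~\ref{sum} and~\ref{main} are proved in Section~4.

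\section{Knot complexes and grid complexes}

This section fixes notation and states the known results used later.

\subsection{Knot complexes}

The complex $C^K$ is the part $\{i\leq 0\}$ of $CFK^\infty(K)$. It is a graded free complex over $\F[U]$, where $U$ has degree $-2$, and $H_*(C^K)\cong\F[U]$ is generated in degree $0$. It has a basis with an integer-valued function $A$ such that the subcomplex $\mF_s$ is spanned by the elements $U^mx$ with $A(x)-m\leq s$. In particular,
\begin{equation}
\label{shift}
y\in\mF_s \iff Uy\in\mF_{s-1}.
\end{equation}
The filtered homotopy type of $C^K$ over $\F[U]$ is an invariant of $K$. We use four standard facts.

\begin{enumerate}
\item[(K1)] $\nu^+(K)=0$ if and only if $\mF_0$ contains a homological generator. (This is the definition used in \cite{Sa19}. It agrees with that of \cite{HW16} by \cite[Proposition~2.13]{OSS17}.)

\item[(K2)] $C^{K\#J}\simeq C^K\otimes_{\F[U]}C^J$, where gradings and filtration levels add \cite[Theorem~7.1]{OS04}. By the K\"unneth formula, a tensor product of homological generators is a homological generator.

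\item[(K3)] $C^K$ can be chosen so that $\mF_{g(K)}=C^K$. Indeed, it can be chosen with a basis given by a homogeneous basis of $\widehat{HFK}(K)$ \cite[Reduction Lemma]{HW18}, and $\widehat{HFK}(K,s)=0$ for $s>g(K)$ \cite[Theorem~5.1]{OS04}.

\item[(K4)] $\tau(K)$ is the least $s$ for which the image of $\mF_s$ in $C^K/UC^K$ contains a cycle generating $H_*(C^K/UC^K)\cong\F$. It satisfies $\tau(-K^*)=-\tau(K)$, $|\tau(K)|\leq g(K)$ and $\tau(T_{2,3})=1$ \cite{OS03}.
\end{enumerate}

\subsection{Grid complexes}

We follow the conventions of \cite{MOST07}. A \emph{grid diagram} $G$ consists of two sets of markings $\Os=\{O_1,\dots,O_n\}$ and $\Xs$, placed at centers of unit squares in $[0,n]^2$. Each set has one marking in every row and in every column. Joining $O$ to $X$ in each row and $X$ to $O$ in each column, with vertical segments passing over, gives a link $L_1\cup\dots\cup L_\ell$.

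A \emph{state} is a subset of $\{0,\dots,n-1\}^2$ which is the graph of a permutation. The \emph{grid complex} $C(G)$ is freely generated over $\F[U_1,\dots,U_n]$ by the states, and
$$
\partial x=\sum_{y}\sum_{r}\Big(\prod_{O_i\in r}U_i\Big)\,y,
$$
where $r$ runs over the empty rectangles from $x$ to $y$ in the torus obtained from $[0,n]^2$. For finite sets $P$ and $Q$ in the plane, let $\mJ(P,Q)$ be half the number of pairs $(p,q)\in P\times Q$ with $(p_1-q_1)(p_2-q_2)>0$. The degree of a state $x$ is $\mJ(x,x)-2\mJ(x,\Os)+\mJ(\Os,\Os)+1$, and each $U_i$ has degree $-2$. Thus \emph{the graded complex $C(G)$ does not depend on $\Xs$.}

The markings $\Xs$ enter through the \emph{Alexander functions} $A_1,\dots,A_\ell$, which assign elements of $\frac12\Z$ to the states. They are extended to monomials by letting $U_i$ lower $A_k$ by one if $O_i\in L_k$, and preserve $A_k$ otherwise. On states, their sum is the integer
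\begin{equation}
\label{alex}
A_G(x)=\mJ(x,\Xs)-\tfrac12\mJ(\Xs,\Xs)-\mJ(x,\Os)+\tfrac12\mJ(\Os,\Os)-\frac{n-\ell}{2}.
\end{equation}
The monomials with $A_G\leq s$ span a subcomplex $\mF_s(G)$. Consider the $\F[U_1,\dots,U_n]$-module
$$
\GH(G):=\bigoplus_{s\in\Z}H_*\big(\mF_s(G)/\mF_{s-1}(G)\big).
$$
We use three facts.

\begin{enumerate}
\item[(G1)] The term of $\partial x$ given by a rectangle $r$ has $A_k$ equal to $A_k(x)-\#(r\cap\Xs\cap L_k)$ \cite[Section~2.2]{MOST07}. Hence the terms which preserve $A_G$ preserve every $A_k$, and each $A_k$ is a grading on $\GH(G)$.

\item[(G2)] If $O_i$ and $O_j$ lie on the same component, then $U_i$ and $U_j$ act identically on $\GH(G)$ \cite[Section~2.3]{MOST07}.

\item[(G3)] If $G$ represents a knot $K$, then $C(G)$ is filtered homotopy equivalent to $C^K$ over $\F[U]$, where $U$ is any one of the $U_i$. See \cite[Proposition~2.3 and Section~3]{MOS09} and \cite[Theorem~1.1]{MOST07}.
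\end{enumerate}

\section{A geometric estimate}

The goal of this section is the following.

\begin{thmgeom}
If $g(K)=1$, then $C^K$ contains a homological generator $a\in\mF_1$ and a chain $c\in \mF_0$ of degree $-1$ such that $Ua+\partial c\in\mF_{-1}$.
\end{thmgeom}

By a \emph{swap} we mean the move which takes the $X$-markings of two adjacent columns and exchanges their columns, keeping their rows. The $O$-markings stay fixed.

\begin{lem}
\label{grids}
If $g(K)=1$, then there are grid diagrams $G_0$, $G_1$ and $G_2$ representing the unknot, a two-component link and $K$ respectively, such that consecutive diagrams differ by a swap.
\end{lem}

\begin{proof}
Present a genus one Seifert surface as a disk with two bands. Cutting one band leaves an annulus, and cutting both leaves a disk. Choose a projection and two disjoint small boxes in the plane, each containing a short flat piece of one band and no other part of the surface.

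By a planar isotopy, put the two edges of the band in each box in the position shown on the left of Figure~\ref{fig}. Make the rest of the diagram rectilinear in the usual way, with vertical segments passing over and no two segments collinear. In each box, slide the left vertical segment so close to the right one that no other vertical segment of the diagram has its horizontal coordinate between theirs. After rescaling the coordinates we have a grid diagram $G_2$ for $K$, in which the two vertical segments of each box occupy adjacent columns.

The two edges of a band are oppositely oriented. Hence the markings in each box are as in Figure~\ref{fig} or in its reflection in a horizontal line. In either case the swap cuts the band. Swapping in one box gives $G_1$, and swapping in both gives $G_0$.
\end{proof}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.62, mk/.style={fill=white,inner sep=1pt}]
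\draw[dashed] (-1.7,-0.8) rectangle (2.7,3.8);
\draw[thick] (-1.7,0)--(0,0)--(0,3)--(-1.7,3);
\draw[thick] (2.7,2)--(1,2)--(1,1)--(2.7,1);
\node[mk] at (0,0) {$X$};
\node[mk] at (0,3) {$O$};
\node[mk] at (1,2) {$X$};
\node[mk] at (1,1) {$O$};
\draw[->] (3.5,1.5)--(5.5,1.5) node[midway,above] {swap};
\begin{scope}[xshift=8cm]
\draw[dashed] (-1.7,-0.8) rectangle (2.7,3.8);
\draw[thick] (-1.7,0)--(1,0)--(1,1)--(2.7,1);
\draw[thick] (2.7,2)--(0,2)--(0,3)--(-1.7,3);
\node[mk] at (1,0) {$X$};
\node[mk] at (0,3) {$O$};
\node[mk] at (0,2) {$X$};
\node[mk] at (1,1) {$O$};
\end{scope}
\end{tikzpicture}
\caption{On the left, a band runs from top to bottom between the two arcs. The swap cuts it. The rows shown need not be adjacent.}
\label{fig}
\end{center}
\end{figure}

Next we compare the filtrations before and after a swap.

\begin{lem}
\label{swap}
Suppose that $G$ and $G'$ differ by a swap and represent links with $\ell$ and $\ell'$ components. Then every state $x$ satisfies
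$$
A_{G'}(x)-A_G(x)=\frac{\ell'-\ell}{2}\pm\frac12 .
$$
\end{lem}

\begin{proof}
The assertion is symmetric in $G$ and $G'$. So we may assume that the swap replaces the points $(m-\frac12,t)$ and $(m+\frac12,t')$ of $\Xs$ by the points $(m+\frac12,t)$ and $(m-\frac12,t')$ of $\Xs'$, where $t<t'$.

Among pairs of $X$-markings, only the moved pair changes its contribution to $\mJ$, and so $\mJ(\Xs,\Xs)-\mJ(\Xs',\Xs')=1$. Among the points of $x$, only the one of the form $(m,u)$ can change its contribution. We find that $\mJ(x,\Xs)-\mJ(x,\Xs')$ is $1$ if $t<u<t'$, and is $0$ otherwise. Now apply \eqref{alex}.
\end{proof}

Fix $G_0$, $G_1$ and $G_2$ as in Lemma~\ref{grids}. They have the same $O$-markings, and therefore the same grid complex. Lemma~\ref{swap} gives $A_{G_2}\leq A_{G_1}\leq A_{G_0}+1$ on states, and every $U_i$ lowers all three functions by one. Hence
\begin{equation}
\label{incl}
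\mF_s(G_0)\subset\mF_{s+1}(G_1)\subset\mF_{s+1}(G_2)\qquad(s\in\Z).
\end{equation}
These inclusions induce $\F[U_1,\dots,U_n]$-linear maps
$$
\GH(G_0)\overset{f}{\longrightarrow}\GH(G_1)\overset{h}{\longrightarrow}\GH(G_2).
$$
Since $G_0$ and $G_2$ represent knots, (G2) shows that all the $U_i$ act as a single operator $U$ on the first and last modules. The next proposition is the heart of the proof.

\begin{prop}
\label{kill}
For every $\xi\in\GH(G_0)$, we have $U\,h(f(\xi))=0$.
\end{prop}

\begin{proof}
Let $L_1$ and $L_2$ be the components of the link of $G_1$, and number the markings so that $O_1\in L_1$ and $O_2\in L_2$. By (G1), we can write $f(\xi)$ as a finite sum $\sum_k\eta_k$, where $\eta_k$ has $A_1$-grading $k$.

Since $U_1\xi=U_2\xi$, we have $U_1f(\xi)=U_2f(\xi)$. Here $U_1$ lowers $A_1$ by one, while $U_2$ preserves it. Comparing the parts of $A_1$-grading $k$, we get
$$
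U_1\eta_{k+1}=U_2\eta_k .
$$
Applying $h$ gives $Uh(\eta_{k+1})=Uh(\eta_k)$ for every $k$. As $\eta_k=0$ for all large $k$, every $Uh(\eta_k)$ vanishes, and so does their sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geom}]
Regard the grid complex as a complex over $\F[U]$ with $U=U_1$. Since $G_0$ represents the unknot, (G3) and (K3) give a homological generator $a\in\mF_0(G_0)$. By \eqref{incl}, it lies in $\mF_1(G_2)$.

Let $\xi$ be the class of $a$ in $H_0(\mF_0(G_0)/\mF_{-1}(G_0))$. Then $Uh(f(\xi))$ is the class of $Ua$ in $H_{-2}(\mF_0(G_2)/\mF_{-1}(G_2))$, and this class is zero by Proposition~\ref{kill}. In other words, $Ua+\partial c\in\mF_{-1}(G_2)$ for some $c\in\mF_0(G_2)$ of degree $-1$. The equivalence (G3) carries $a$ and $c$ to the required elements of any representative of $C^K$.
\end{proof}

\begin{remark}
Consider the genus one formal complexes $C^n$ with $n\geq2$ of \cite[Section~5.5]{Sa19}, which show that Theorem~\ref{main} is not formal. In the part $\{i\leq0\}$ of $C^n$, the only homological generator has Alexander level $1$, and $\mF_0$ is zero in degree $-1$. Thus the conclusion of Theorem~\ref{geom} fails for these complexes.
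\end{remark}

\section{Algebraic estimates}

We now deduce Theorems~\ref{sum} and~\ref{main}. All knot complexes in this section are chosen as in (K3).

\subsection{Homological generators and $\tau$}

We begin by lifting the definition of $\tau$ to $C^K$.

\begin{lem}
\label{lift}
If $g(K)\leq1$, then $C^K$ has a homological generator of the form $p+Uq$, where $p\in\mF_{\tau(K)}$ has degree $0$ and $q\in\mF_1$ has degree $2$. In particular, if $\tau(K)\leq0$, then $\mF_0$ contains a homological generator.
\end{lem}

\begin{proof}
Take any homological generator $z$. Its image generates $H_*(C^K/UC^K)$, because $H_*(C^K)\cong\F[U]$. By (K4), this image is homologous to the image of some $p\in\mF_{\tau(K)}$ of degree $0$. Hence $z+\partial w=p+Uq$ for some chains $w$ and $q$ of degrees $1$ and $2$, and the left-hand side is a homological generator. Finally, $q\in C^K=\mF_1$ by (K3), and so $Uq\in\mF_0$.
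\end{proof}

\subsection{Connected sums and the main theorem}

Combining this lemma with Theorem~\ref{geom}, we obtain the estimate for connected sums.

\begin{thmsum}
If $K$ and $J$ have genus at most one and $\tau(K)+\tau(J)\leq 0$, then $\nu^+(K\#J)=0$.
\end{thmsum}

\begin{proof}
By (K1) and (K2), it is enough to find a homological generator of $C^K\otimes_{\F[U]}C^J$ in filtration level at most $0$. If $\tau(K)\leq0$ and $\tau(J)\leq0$, take the tensor product of the generators given by Lemma~\ref{lift}.

Otherwise, since $|\tau|\leq g$, we may assume that $\tau(K)=g(K)=1$ and $\tau(J)=-1$. Take $a,c\in C^K$ from Theorem~\ref{geom}, and set $b:=Ua+\partial c$. Take $p,q\in C^J$ from Lemma~\ref{lift}. As $p+Uq$ is a cycle, we have $U\partial q=\partial p\in\mF_{-1}$, and hence $\partial q\in\mF_0$ by \eqref{shift}. To summarize,
$$
a\in\mF_1,\quad b\in\mF_{-1},\quad c\in\mF_0
\qquad\text{and}\qquad
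p\in\mF_{-1},\quad q\in\mF_1,\quad \partial q\in\mF_0 .
$$
Now consider the identity
$$
a\otimes(p+Uq)+\partial(c\otimes q)=a\otimes p+b\otimes q+c\otimes\partial q .
$$
The left-hand side is a homological generator by (K2), and each term on the right-hand side has filtration level at most $0$.
\end{proof}

The classification is now immediate.

\begin{thmmain}
Every knot $K$ of genus one is $\nu^+$-equivalent to $T_{2,3}$, to the unknot or to $(T_{2,3})^*$, according as $\tau(K)$ equals $1$, $0$ or $-1$.
\end{thmmain}

\begin{proof}
By (K4), we have $\tau(K)\in\{1,0,-1\}$, and the three listed knots have $\tau=1$, $0$ and $-1$ respectively. Let $J$ be the one with $\tau(J)=\tau(K)$. The knots $K$, $J$, $-K^*$ and $-J^*$ have genus at most one, and
$$
\tau(K)+\tau(-J^*)=\tau(J)+\tau(-K^*)=0.
$$
Therefore Theorem~\ref{sum} gives $\nu^+(K\#(-J^*))=\nu^+(J\#(-K^*))=0$.
\end{proof}

\end{document}
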